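# Block-Aware Caching by Counting Ticks: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coester, Levin, Naor and Talmon proved that block-aware caching with eviction costs has a $k$-competitive deterministic algorithm, an $O(\log^2 k)$-competitive randomized algorithm, and a randomized $O(\log k)$-approximation algorithm. We give a short, elementary proof of all three statements. One charging argument covers both online algorithms, and one rounding lemma covers both randomized algorithms. The proof uses no submodularity, LP duality or differential equations. It gives the same bounds for arbitrary block costs, which removes the earlier dependence on the ratio of the largest cost to the smallest.

## 1. Introduction

**The problem.** The pages are partitioned into blocks, and block $B$ has a cost $c_B>0$. In step $t=1,\dots,T$ a page $p_t$ is requested. At the end of the step the cache must contain $p_t$ and hold at most $k$ pages. Fetching is free. Evicting any nonempty subset of $B$ in one step costs $c_B$. As in [7], the cache starts empty and the adversary is oblivious. We write $\mathrm{OPT}$ for the optimal offline cost and $H_m=1+\frac12+\dots+\frac1m$.

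**Previous results.** Beckmann, Gibbons and McGuffey [4] introduced block-aware caching with fetching costs, a different model that we do not treat. For eviction costs, the main theorem of Coester, Levin, Naor and Talmon [7, Theorem 1.1 and the paragraph after it] gives the following ratios, where $\Delta=\max_B c_B/\min_B c_B$.

| | [7], equal costs | [7], arbitrary costs | Here, arbitrary costs |
|---|---|---|---|
| Deterministic online | $k$ | $k$ | $k$ |
| Randomized online | $O(\log^2 k)$ | $O(\log k\log(k\Delta))$ | $O(\log^2 k)$ |
| Randomized offline | $O(\log k)$ | $O(\log(k\Delta))$ | $O(\log k)$ |

I know of no later improvement or other proof of these bounds. Doron-Arad and Naor [8] use related methods for paging with nonlinear capacity constraints, and their randomized bounds also depend on $\Delta$. Ordinary paging gives online lower bounds of $k$ for deterministic algorithms [13] and $H_k$ for randomized ones [9].

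**Theorem.** *Let $\gamma=\lceil 4+8\ln k\rceil$. For arbitrary block sizes and costs, block-aware caching with eviction costs has*

- *(a) a deterministic online algorithm of cost at most $k\cdot\mathrm{OPT}$;*
- *(b) a randomized online algorithm of expected cost at most $2\gamma H_k\cdot\mathrm{OPT}$;*
- *(c) a randomized polynomial-time offline algorithm of expected cost at most $2\gamma\cdot\mathrm{OPT}$.*

**What is new.** The proof in [7] expresses feasibility through submodular functions and passes to Wolsey's LP [15] and its dual. It gives two separate primal-dual analyses, one deterministic and one fractional. Its rounding uses a preprocessing lemma for fractional solutions, a comparison of fetching and eviction costs, and a submodular rounding lemma of Gupta and Levin [11], which rests on work of Vondrák [14]. Its offline algorithm also uses the round-or-separate procedure of [11].

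We replace these steps with three observations.

1. If $d$ pages of a set must be out of the cache, it suffices to look at its $d$ oldest pages in each block (Lemma 1). The online algorithms therefore check a single explicit inequality, and the rounding needs only a one-line Chernoff bound.
2. Integer counters can replace fractional solutions. One harmonic sum bounds their cost (Lemma 2), and the deterministic algorithm is a special case.
3. An overflow can be repaired by evicting the cheapest page whose counter is nonzero. Counting these repairs above each cost threshold removes $\Delta$ (Lemma 3).

Parts (a) and (b) use no outside result. Part (c) uses only the ellipsoid method.

**Borrowed ideas.** The use of flushes comes from [7]. So does the plan of oversampling by a logarithmic factor and then repairing, which builds on [3]. Lemma 1 is a form of the knapsack-cover inequalities [5, 15], used for caching in [2, 7]. The payment rule of Lemma 2 is a discrete version of the multiplicative update of Bansal, Buchbinder and Naor [1]. Its deterministic case is a relative of Balance and Greedy-Dual [6, 16]. Charging directly to the optimum is in the spirit of [12]. Selecting every $k$-th item from a random start is classical systematic sampling.

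## 2. The oldest pages suffice

To *flush* a block in step $t$ is to evict all its cached pages other than $p_t$. Given any solution, modify it to fetch pages only when they are requested, and to flush $B$ whenever the original evicts a page of $B$. By induction the new cache is a subset of the old one after every step, and the cost does not increase. So we may fix an optimal solution of this form, which we call *the optimum*.

Let $P_t=\{p_1,\dots,p_{t-1}\}\setminus\{p_t\}$. Let $B(p)$ be the block of $p$, and let $r_t(p)$ be the last step up to and including $t$ in which $p$ is requested. A page $p\in P_t$ is absent from the optimum's cache after step $t$ exactly when the optimum flushes $B(p)$ in some step $s$ with $r_t(p)<s\le t$.

For $A\subseteq P_t$ with $|A|\ge k$, define
$$d(A)=|A|-k+1 .$$
Let $Q_t(A)$ contain, for each block $B$, the $d(A)$ least recently requested pages of $A\cap B$, or all of $A\cap B$ if it has fewer. Note that
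$$|Q_t(A)|\le k+d(A)-1\le k\,d(A). \tag{1}$$

**Lemma 1.** *At least $d(A)$ pages of $Q_t(A)$ are absent from the optimum's cache after step $t$.*

*Proof.* The cache holds $p_t\notin A$, so at least $d(A)$ pages of $A$ are absent. If they all lie in $Q_t(A)$, we are done. Otherwise some absent page has $d(A)$ older pages of its own block in $Q_t(A)$. The flush that followed its last request also followed theirs, so they are all absent. ∎

## 3. Ticks

A *tick schedule* gives each block some number of *ticks* in each step. A tick of $B$ costs $c_B$. Ticks are only bookkeeping: later, every $m$-th tick of a block will become a flush.

At any moment of step $t$, the *age* $a(p)$ of a page $p\in P_t\cup\{p_t\}$ is the number of ticks that $B(p)$ has received so far in steps after $r_t(p)$. In particular, $a(p_t)=0$ throughout step $t$.

Fix positive integers $m$ and $L$. From now on, unless stated otherwise,
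$$A=\{p\in P_t: a(p)<m\},\qquad d=d(A),\qquad Q=Q_t(A).$$
The schedule is *$(m,L)$-good* if, at the end of every step,
$$|A|<k\qquad\text{or}\qquad \sum_{p\in Q}\bigl(a(p)+1\bigr)>Ld. \tag{2}$$

**Lemma 2.** *A deterministic online algorithm produces an $(m,L)$-good schedule of cost at most $LH_m\cdot\mathrm{OPT}$.*

*Proof.* Each block has an account, which starts empty and carries over between steps. In each step, play the following round as long as (2) fails.

> Every page $p\in Q$ pays continuously into the account of its block at rate $a(p)+1$. Stop as soon as some block $B$ that meets $Q$ has $c_B$ in its account (possibly at once). Tick one such block and empty its account.

Each round raises the age of a page of $A$, and a page leaves $A$ at age $m$. So every step ends, and the schedule is good.

Let round $i$ have duration $y_i$, and let $d_i$ and $Q_i$ be the values of $d$ and $Q$ during it. Since (2) fails, the total payment in this round is at most $Ld_iy_i$. The accounts pay for all ticks, so it suffices to prove
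$$\sum_i d_iy_i\le H_m\cdot \mathrm{OPT}. \tag{3}$$

Suppose round $i$ is played in step $t$. By Lemma 1, there are $d_i$ pages $p\in Q_i$ for which the optimum flushes $B(p)$ in a step of $(r_t(p),t]$. Let each of these pages charge $y_i$ to one such flush. The total charge is the left side of (3).

Now fix a flush of the optimum, say of block $B$ in step $s$. For $j\ge0$, consider the rounds, from step $s$ on, that begin when $B$ has received exactly $j$ ticks since the start of step $s$. During these rounds the account of $B$ receives at most $c_B$ in total. A page that charges our flush in one of them was last requested before step $s$, so its age is at least $j$. It therefore pays into the account at least $j+1$ times what it charges.

Hence these rounds charge at most $c_B/(j+1)$ to the flush. They charge nothing if $j\ge m$, since pages of $A$ have age less than $m$. The flush is thus charged at most $H_mc_B$, and summing over flushes gives (3). ∎

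**Proof of (a).** Apply Lemma 2 with $m=1$ and $L=k$, and flush a block whenever it ticks. The cost is at most $k\cdot\mathrm{OPT}$, and the cache after step $t$ is $A\cup\{p_t\}$. All ages in $A$ are $0$, so (1) rules out the second alternative in (2). Thus $|A|<k$, and the cache is feasible. ∎

## 4. Rounding

**Lemma 3.** *A $(k,\gamma k)$-good schedule of cost $C$ can be converted online into a randomized caching solution of expected cost at most $2C/k$.*

*Proof.* Independently for each block $B$, choose $\theta_B\in\{1,\dots,k\}$ uniformly, and *select* the ticks of $B$ numbered $\theta_B,\ \theta_B+k,\ \theta_B+2k,\dots$. Call a page *fresh* if its age is $0$ and *stale* if its age is positive. Once the ticks of step $t$ are known, do the following.

> Fetch $p_t$, and flush every block that has a selected tick in this step. If the cache now has $k+1$ pages, *repair* it by evicting a stale page whose block cost is smallest.

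Each tick is selected with probability $1/k$, so the flushes have expected cost at most $C/k$. We show that repairs are always possible and have expected cost at most $C/k$ as well.

**Overflow is unlikely.** Let $V_t$ be the cache we would have after step $t$ if we never repaired. The real cache after the flushes of step $t$ is a subset of $V_t$. We claim that
$$\Pr\bigl[\,|V_t|>k\,\bigr]\le \frac1{2k^4}. \tag{4}$$

A page $p\in P_t$ is absent from $V_t$ exactly when one of the last $a(p)$ ticks of its block is selected. This has probability $\min\{1,a(p)/k\}$. In particular $V_t\subseteq A\cup\{p_t\}$, so (4) is trivial if $|A|<k$.

Otherwise, put $Y_B=|(Q\cap B)\setminus V_t|/d$ and $Y=\sum_BY_B$. The $Y_B$ are independent, and they lie in $[0,1]$ because $|Q\cap B|\le d$. By (2) and (1),
$$\mathbb E\,Y=\frac1{kd}\sum_{p\in Q}a(p)>\frac{\gamma kd-|Q|}{kd}\ge\gamma-1 .$$
If $|V_t|>k$, then fewer than $d$ pages of $A$ are absent from $V_t$, so $Y<1$. Markov's inequality and the bound $2^{-y}\le1-y/2$ on $[0,1]$ give
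$$\Pr[Y<1]\le2\,\mathbb E\,2^{-Y}\le2\prod_B\Bigl(1-\tfrac12\mathbb E\,Y_B\Bigr)\le2e^{-(\gamma-1)/2}\le\frac{2e^{-3/2}}{k^4}<\frac1{2k^4}.$$
This proves (4).

Let $F_t$ be the set of fresh pages after the ticks of step $t$. This set is not random, it contains $p_t$, and it is always a subset of $V_t$. By (4), $|F_t|\le k$. So a cache with $k+1$ pages contains a stale page, and a repair is always possible.

**Repairs are cheap.** Fix $\lambda\ge0$. Call a page, tick or repair *heavy* if its block costs more than $\lambda$, and write $X^h$ for the heavy pages of a set $X$. Start a new *period* at every step that contains a heavy tick. Before the first period no heavy page is stale, so there is no heavy repair. Consider a period with first step $s$.

*(i) The period has at most $k$ heavy repairs.* After the flushes of step $s$, the cache has at most $k$ stale pages. For the rest of the period, pages enter the cache fresh and no heavy page turns stale. Each heavy repair removes one stale heavy page.

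*(ii) The period has a heavy repair with probability at most $1/k^2$.* No heavy block ticks in the period after step $s$. So within the period the set $F_t^h$ only grows, and $V_t^h=V_s^h\cup F_t^h$.

If step $t$ has a heavy repair, then all stale pages in the cache are heavy, since we evict a cheapest one. All $k+1$ cached pages therefore lie in
$$W_t:=F_t\cup V_t^h=F_t\cup V_s^h .$$
Since $W_t\subseteq V_t$, the event $|W_t|>k$ has probability at most $1/(2k^4)$.

Moreover, $|W_t|=|F_t|+|V_s^h\setminus F_t^h|$, so this event depends on $t$ only through the non-random pair $(|F_t|,F_t^h)$. The first entry takes at most $k$ values. The second is a growing set of size at most $k$, so it takes at most $k+1$ values. However long the period is, it thus has at most $k(k+1)\le2k^2$ distinct such events. A union bound proves (ii).

Let $R(\lambda)$ and $N(\lambda)$ be the total numbers of heavy repairs and heavy ticks. There are at most $N(\lambda)$ periods, so (i) and (ii) give $\mathbb E\,R(\lambda)\le N(\lambda)/k$. Since $c_B=\int_0^\infty\mathbf 1[c_B>\lambda]\,\mathrm d\lambda$, the expected cost of all repairs is at most
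$$\int_0^\infty\mathbb E\,R(\lambda)\,\mathrm d\lambda\le\frac1k\int_0^\infty N(\lambda)\,\mathrm d\lambda=\frac Ck. \qquad\blacksquare$$

**Proof of (b).** Lemma 2 with $m=k$ and $L=\gamma k$ produces online a good schedule of cost at most $\gamma kH_k\cdot\mathrm{OPT}$. The schedule depends only on the requests, and not on our random choices. Apply Lemma 3. ∎

## 5. The offline algorithm

Offline, we save the factor $H_k$ by taking the ticks from a linear program.

**Proof of (c).** Discard the pages that are never requested. Assume $k<T$, since otherwise no eviction is needed. Use variables $z_{B,s}\in[0,1]$, and abbreviate $x_{p,t}=\sum_{r_t(p)<s\le t}z_{B(p),s}$. Minimize $\sum_{B,s}c_Bz_{B,s}$ subject to
$$\sum_{p\in Q_t(S)}x_{p,t}\ge d(S)\qquad\text{for all }t\text{ and all }S\subseteq P_t\text{ with }|S|\ge k. \tag{5}$$
By Lemma 1, the indicator vector of the optimum's flushes is feasible. So an optimal solution $z$ costs at most $\mathrm{OPT}$.

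Let $L=\gamma k$. Tick each block $B$ so that it has received $\lfloor L\sum_{s\le t}z_{B,s}\rfloor$ ticks by the end of step $t$. This schedule costs at most $L\cdot\mathrm{OPT}$. At the end of step $t$, every $p\in P_t$ satisfies $a(p)+1>Lx_{p,t}$, so (5) with $S=A$ implies (2). The schedule is therefore $(k,\gamma k)$-good, and Lemma 3 gives expected cost at most $2\gamma\cdot\mathrm{OPT}$.

It remains to compute $z$. The ellipsoid method solves a bounded LP with polynomially many variables and coefficients of polynomial bit length in polynomial time, provided that a violated constraint can be found in polynomial time whenever one exists [10].

To find one, take $z\ge0$ and try each $t$ and each value $d$ of $d(S)$. Within a block, older pages have values $x_{p,t}$ at least as large as newer ones. So, given $|S\cap B|=n_B$, the contribution of $B$ to the left side of (5) is smallest when $S\cap B$ consists of the $n_B$ most recently requested pages of $P_t\cap B$. Call this contribution $g_B(n_B)$. We minimize $\sum_Bg_B(n_B)$ subject to $\sum_Bn_B=k+d-1$ by dynamic programming over the blocks, with the partial sum of the $n_B$ as the state. A constraint with these $t$ and $d$ is violated exactly when the minimum is less than $d$, and a minimizer then gives one. ∎

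## References

1. N. Bansal, N. Buchbinder, J. Naor. A primal-dual randomized algorithm for weighted paging. FOCS 2007.
2. N. Bansal, N. Buchbinder, J. Naor. Randomized competitive algorithms for generalized caching. STOC 2008.
3. N. Bansal, J. Naor, O. Talmon. Efficient online weighted multi-level paging. SPAA 2021.
4. N. Beckmann, P. B. Gibbons, C. McGuffey. Block-granularity-aware caching (brief announcement). SPAA 2021. See also arXiv:2205.14543.
5. R. D. Carr, L. K. Fleischer, V. J. Leung, C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
6. M. Chrobak, H. Karloff, T. Payne, S. Vishwanathan. New results on server problems. *SIAM J. Discrete Math.* 4, 1991.
7. C. Coester, R. Levin, J. Naor, O. Talmon. Competitive algorithms for block-aware caching. SPAA 2022. arXiv:2205.12249.
8. I. Doron-Arad, J. Naor. Non-linear paging. ICALP 2024. arXiv:2404.13334.
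9. A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, N. E. Young. Competitive paging algorithms. *J. Algorithms* 12, 1991.
10. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*, Chapter 6. Springer, 1988.
11. A. Gupta, R. Levin. The online submodular cover problem. SODA 2020.
12. C. Koufogiannakis, N. E. Young. Greedy Δ-approximation algorithm for covering with arbitrary constraints and submodular cost. *Algorithmica* 66, 2013.
13. D. D. Sleator, R. E. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM* 28, 1985.
14. J. Vondrák. *Submodularity in Combinatorial Optimization.* PhD thesis, Charles University, 2007.
15. L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2, 1982.
16. N. E. Young. The $k$-server dual and loose competitiveness for paging. *Algorithmica* 11, 1994.
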